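\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The best remainder for $T(r,f(z+\eta))$]
{On the best remainder in the shift formula for the Nevanlinna characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang and Feng proved that $T(r,f(z+\eta))-T(r,f)$ is
$O(r^{\sigma-1+\eps})+O(\log r)$ for meromorphic $f$ of finite order $\sigma$.
We find the best possible remainder, including its constant, for every
order and type and for smooth majorants of infinite order. No exceptional
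set is needed. We also find the best bound that is reached along a sequence
of radii, in terms of the order and one deficiency, and for entire
functions in terms of the lower order. Finally, with no growth assumption,
we show that $T(r,f(z+\eta))\sim T(r,f)$ for all $\eta$ only if
$T(r+1,f)\sim T(r,f)$, that three shifts suffice to test this, and we
determine all possible limits of $T(r,f(z+\eta))/T(r,f)$ as functions of $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a non-constant meromorphic function in the complex plane.
We use the standard notation of Nevanlinna theory \cite{GO}, and write
\[
 f_\eta(z)=f(z+\eta),\qquad T(r)=T(r,f),\qquad D(r)=T(r,f_\eta)-T(r,f).
\]

The comparison of $T(r,f_\eta)$ with $T(r,f)$ underlies the approach of
Ablowitz, Halburd and Herbst \cite{AHH} to integrable difference equations.
It arose earlier in the question whether deficiencies depend on the choice
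of origin. The classical inequalities \cite{GO}
\begin{equation}\label{E:GO}
 (1+o(1))\,T(r-|\eta|)\le T(r,f_\eta)\le(1+o(1))\,T(r+|\eta|)
\end{equation}
show that Valiron's condition \cite{Va}
\begin{equation}\label{E:Val}
 T(r+1,f)\sim T(r,f)
\end{equation}
is sufficient for
\begin{equation}\label{E:asy}
 T(r,f_\eta)\sim T(r,f).
\end{equation}
Chiang and Feng \cite[Theorem 2.1]{CF} gave a quantitative result: if $f$
has finite order $\sigma$, then for every $\eps>0$
\begin{equation}\label{E:CF}
 D(r)=O(r^{\sigma-1+\eps})+O(\log r).
\end{equation}
Their proof uses the estimate \cite[Corollary 2.5]{CF}
\begin{equation}\label{E:CFm}
 m(r,f_\eta/f)+m(r,f/f_\eta)=O(r^{\sigma-1+\eps}),
\end{equation}
a version of which was found independently by Halburd and Korhonen \cite{HK}.

Later work has mainly relaxed the growth assumption, at the cost of an
exceptional set. Halburd, Korhonen and Tohge \cite{HKT} treated hyper-order
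less than one. Korhonen, Tohge, Zhang and Zheng \cite{KTZZ} allowed
$\log T(r)\le r/(\log r)^{2+\nu}$, $\nu>0$. Zheng and Korhonen \cite{ZK} proved
\eqref{E:asy} outside a set of density zero when $\log T(r)=o(r)$. The last
paper is the closest to ours. It estimates the shift directly from a Riesz
measure, which is also our starting point, and its argument allows $O(1)$ in
place of $O(\log r)$ in \eqref{E:CF}. As far as we know, neither the best
constants in these estimates for $D(r)$ nor the necessity of \eqref{E:Val}
have been established.

We settle both questions. For example, if $T(r)\le(\tau+o(1))r^\sigma$ with
$\sigma>1$, then
\[
 |D(r)|\le\big(C(\sigma)\tau+o(1)\big)|\eta|\,r^{\sigma-1}
\]
with an explicit $C(\sigma)$ that cannot be lowered. If $f$ is entire of
finite lower order $\lambda>1/2$, then
\[
 \liminf_{r\to\infty}\frac{r|D(r)|}{T(r)}\le
 |\eta|\,\frac{\lambda^2}{\lambda-1}\cos\frac{\pi}{2\lambda},
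\]
where the right side means $\pi|\eta|/2$ for $\lambda=1$. This is sharp as well.

The results are stated in \S2, and the lemmas are collected in \S3. The
proofs occupy \S4 to \S9. An application to difference equations is given in
\S10, and \S11 records what remains open.

\section{Main results on the shifted characteristic}

Let $V$ be positive and continuous on $[1,\infty)$, and put
\begin{equation}\label{E:tau}
 \tau=\limsup_{r\to\infty}T(r,f)/V(r).
\end{equation}
We first take $V$ \emph{regularly varying of index} $\sigma\ge0$, that is,
$V(tr)/V(r)\to t^\sigma$ for each $t>0$. By the theorem on proximate orders
\cite[Chapter 2]{GO}, every $f$ of finite order $\sigma$ admits such a $V$ with
$\tau=1$. We speak of the \emph{convergence case} or the \emph{divergence case}
according to the behaviour of $\int_1^\infty V(t)t^{-2}dt$. Set
\[
 V^*(r)=\begin{cases}
 V(r)/r,&\sigma\ne1,\\
 \int_1^rV(t)t^{-2}dt,&\sigma=1,\text{ divergence case},\\
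 \int_r^\infty V(t)t^{-2}dt,&\sigma=1,\text{ convergence case}.
 \end{cases}
\]
For $\sigma>1$ define $p,q>0$ by
\begin{equation}\label{E:pq}
 q=\frac{p}{e^p-1},\qquad e^{-\sigma p}(1+\sigma p)=e^{\sigma q}(1-\sigma q).
\end{equation}
There is exactly one solution. Indeed, as $p$ increases from $0$ to $\infty$,
the left side of the second equation decreases from $1$ to $0$, while the
right side increases from a negative value to $1$. Put $C(0)=0$, $C(1)=1$ and
\[
 C(\sigma)=\begin{cases}
 e\sigma+\dfrac{\sigma^2}{1-\sigma}\,e^{1-1/\sigma},&0<\sigma<1,\\[2mm]
 \sigma(e^{\sigma q}-e^{-\sigma p})+\dfrac{\sigma^2}{\sigma-1}\,e^{-(\sigma-1)p},&\sigma>1.
 \end{cases}
\]
For instance, $C(2)=5.81\ldots$.

\begin{theorem}\label{T:finite}
Let $V$ be regularly varying of index $\sigma\ge0$, let $\tau<\infty$ and let
$\eta\ne0$. In the convergence case the finite limit $c=\lim_{r\to\infty}D(r)$
exists. In the divergence case put $c=0$. Then
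\begin{equation}\label{E:finite}
 \limsup_{r\to\infty}\frac{|T(r,f_\eta)-T(r,f)-c|}{V^*(r)}\le C(\sigma)\,\tau\,|\eta|.
\end{equation}
\end{theorem}

The choice $V(r)=r^{\sigma+\eps}$ recovers \eqref{E:CF}. The next theorem is the
counterpart for infinite order. It applies, for example, to
$V=\exp(\log^2r)$, to $V=\exp(r^\kappa)$ with $\kappa>0$, and to all iterated
exponentials. On smooth majorants of rapid growth see \cite{EH}.

\begin{theorem}\label{T:infinite}
Suppose that $V\in C^2$ and $V'>0$ for large $r$, and that $(V/V')'\to0$. Let
$\tau<\infty$ and $\eta\ne0$. Put
\[
 d(r)=\max\{|\eta|,\,V(r)/V'(r)\},\qquad V^*(r)=\frac{|\eta|}{d(r)}\,V\big(r+d(r)\big).
\]
Then
\begin{equation}\label{E:infinite}
 \limsup_{r\to\infty}\frac{|T(r,f_\eta)-T(r,f)|}{V^*(r)}\le\tau .
\end{equation}
\end{theorem}

When $V'/V\to0$, we have $V^*\sim e|\eta|V'$ here. Neither theorem can be improved.

\begin{theorem}\label{T:sharp}
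Let $V$ be as in Theorem \ref{T:finite} with $\sigma>0$, or as in Theorem
\ref{T:infinite}. For each $\eta\neq0$ there is a meromorphic function with
$\tau=1$ for which equality holds in \eqref{E:finite} or \eqref{E:infinite},
respectively.
\end{theorem}

\begin{example}
For $f=\Gamma'/\Gamma$ we have $T(r)\sim r$ and $f(z+1)=f(z)+1/z$. Thus
$D(r)=-\log r+O(1)$ for $\eta=1$, and $f$ is extremal for $V(r)=r$.
\end{example}

\begin{remark}
These three theorems also hold with $N(r,\cdot)$ in place of $T(r,\cdot)$. In
the proofs one takes for $\mu$ the counting measure of the poles. This gives
the sharp form of \cite[Theorem 2.2]{CF}.
\end{remark}

We next compare $D(r)$ with $T(r)/r$ itself. Here a deficient value can lower
the constant. For $0\le\delta\le1$ let
\[
 K(s,\delta)=\begin{cases}
 \dfrac{s^2}{1-s},&0\le s\le\frac12,\\[2mm]
 \dfrac{s^2}{1-s}\Big(1-\delta-\delta\cos\dfrac{\pi}{2s}\Big),&\frac12<s<1,\\[2mm]
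 \dfrac{s^2}{s-1}\cos\Big(\dfrac1s\arccos(1-\delta)\Big),&s>1,
 \end{cases}
\]
and let $K(1,1)=\pi/2$. Then $K(s,1)$ is continuous on $[0,\infty)$.

\begin{theorem}\label{T:def}
Let $f$ have order $\sigma\in(0,\infty)$, $\sigma\ne1$, and let
$\delta=\delta(a,f)$ for some $a\in\mathbb C\cup\{\infty\}$. Put $c=0$ if
$\sigma>1$, and $c=\lim D(r)$ if $\sigma<1$. Then
\[
 \liminf_{r\to\infty}\frac{r\,|T(r,f_\eta)-T(r,f)-c|}{T(r,f)}\le K(\sigma,\delta)\,|\eta|.
\]
Equality is attained for all such $\sigma$, all $\delta\in[0,1]$ and all $\eta$.
\end{theorem}

For $\sigma>1$, the angle $\sigma^{-1}\arccos(1-\delta)$ is half the one in
Baernstein's spread relation \cite{Ba}, although we do not use that relation.

\begin{theorem}\label{T:entire}
If $f$ is entire of finite lower order $\lambda$, then
\[
 \liminf_{r\to\infty}\frac{r\,|T(r,f_\eta)-T(r,f)|}{T(r,f)}\le K(\lambda,1)\,|\eta|.
\]
Equality is attained for all $\lambda\ge0$ and all $\eta$.
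\end{theorem}

The last two theorems have no growth hypothesis. We say that three points
\emph{surround the origin} if they are the vertices of a triangle with $0$ in
its interior.

\begin{theorem}\label{T:iff}
Let $\eta_1,\eta_2,\eta_3$ surround the origin. The following are equivalent.
\begin{enumerate}
\item[(a)] $T(r,f_\eta)\sim T(r,f)$ for every $\eta\in\mathbb C$.
\item[(b)] $T(r,f_{\eta_j})\le(1+o(1))T(r,f)$ for $j=1,2,3$.
\item[(c)] $T(r+1,f)\sim T(r,f)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:limit}
Suppose that $F(\eta)=\lim_{r\to\infty}T(r,f_\eta)/T(r,f)$ exists and is finite
for every $\eta$. Then $\Lambda=\lim r^{-1}\log T(r,f)$ exists and is finite, and
\begin{equation}\label{E:F}
 F(\eta)=\int_{\TT}e^{\Lambda\Re(\eta\bar\zeta)}\,d\omega(\zeta)
\end{equation}
for a probability measure $\omega$ on the unit circle $\TT$. Conversely, every
function \eqref{E:F} with $\Lambda\ge0$ arises from some meromorphic $f$.
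\end{theorem}

Thus $\Delta F=\Lambda^2F$, and \eqref{E:asy} is the case $\Lambda=0$. Formula
\eqref{E:F} is the known form of the positive solutions of this equation \cite{CL}.

\begin{remark}
Two shifts never suffice in Theorem \ref{T:iff}. If $0,\eta_1,\eta_2$ are
collinear, take $\Lambda=1$ and a point mass $\omega$ in a perpendicular
direction. If they lie on a circle with centre $\eta_0$, take $\Lambda=1$ and
$d\omega$ proportional to $e^{-\Re(\eta_0\bar\zeta)}|d\zeta|$. In both cases
$F(\eta_1)=F(\eta_2)=1$, but $F\not\equiv1$.
\end{remark}

\section{Some preliminary results}

We write $h=|\eta|$ and $x_+=\max(x,0)$, and $\rho$ denotes a number with
$\rho\ge2h+1$. We use the following facts about regular variation
\cite[Chapter 1]{BGT}.
\begin{itemize}
\item The convergence $V(tr)/V(r)\to t^\sigma$ is locally uniform in $t$.
\item (Potter) For $\eps>0$ and $r,tr\ge1$ we have
$V(tr)\le M_\eps V(r)\max(t^{\sigma-\eps},t^{\sigma+\eps})$.
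\item (Karamata) If $\sigma>0$, then $\int_1^rV(t)\,dt/t\sim V(r)/\sigma$. If
$\sigma=1$, then $V^*$ is regularly varying of index $0$ and $V(r)/r=o(V^*(r))$.
\end{itemize}

Write $f=g_1/g_0$, where $g_0,g_1$ are entire without common zeros. Let $\mu$ be
the Riesz measure of the continuous subharmonic function
\[
 u=\log\max(|g_0|,|g_1|)=\log^+|f|+\log|g_0|.
\]
Thus $\mu$ is $(2\pi)^{-1}\Delta\log^+|f|$ plus the counting measure of the
poles. Jensen's formula for $u$ and for $g_0$ gives Cartan's identity in the form
\begin{equation}\label{E:Cartan}
 T(r,f_\eta)=\int\log^+\frac{r}{|w-\eta|}\,d\mu(w)+\text{const},
\end{equation}
with a constant independent of $r$. In particular,
\begin{equation}\label{E:Nrho}
 N_\rho(t):=\int_{|w|>\rho}\log^+\frac t{|w|}\,d\mu\le T(t),\qquad
 \mu(|w|\le t)\le T(et)\qquad(t\ge1).
\end{equation}
Put
\[
 J_r(w)=\log^+\frac r{|w-\eta|}-\log^+\frac r{|w|},\qquad
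 \tilde J_r(w)=\log\frac{\max(r,|w-\eta|)}{\max(r,|w|)}.
\]

\begin{lemma}\label{L:kernel}
For $|w|>h$, both $|J_r(w)|$ and $|\tilde J_r(w)|$ are at most $h/(|w|-h)$. We have
$J_r(w)=0$ for $|w|\ge r+h$, and $\tilde J_r(w)=0$ for $|w|\le r-h$. For fixed $\rho$,
\[
 D(r)=\int_{|w|>\rho}J_r\,d\mu+O(1).
\]
If $\int_1^\infty T(t)t^{-2}dt<\infty$, then $c=\lim D(r)$ exists and
$D(r)-c=\int\tilde J_r\,d\mu$.
\end{lemma}

\begin{proof}
Both kernels are at most $|\log|w/(w-\eta)||$ in modulus, which gives the bound.
The statements on their vanishing are clear. By \eqref{E:Cartan},
$D(r)-\int J_r\,d\mu$ is constant, and $\int_{|w|\le\rho}J_r\,d\mu$ is constant for
$r>\rho+h$. Next, the identity $1/x=\int_0^\infty\log^+(t/x)t^{-2}dt$ gives
\begin{equation}\label{E:tail}
 \int_{|w|>\rho}\frac{d\mu}{|w|}=\int_\rho^\infty\frac{N_\rho(t)}{t^2}\,dt.
\end{equation}
If this is finite, then $J_r-\tilde J_r=\log|w/(w-\eta)|$ is $\mu$-integrable and
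$\int\tilde J_r\,d\mu\to0$. The last assertion follows.
\end{proof}

\begin{lemma}\label{L:poles}
Given distinct points $b_j\to\infty$ and positive integers $m_j$, there is a
meromorphic $f$ whose poles are exactly the $b_j$, with multiplicities $m_j$, such
that $m(r,f_\eta)=O(r^{-\alpha})$ for all $\eta\in\mathbb C$ and $0<\alpha<1$.
\end{lemma}

\begin{proof}
Let $f(z)=\sum(\eps_j/(z-b_j))^{m_j}$ with $\eps_j=2^{-j-m_j}$. Then
\[
 \log^+|f(z)|\le\sum m_j\log\Big(1+\frac{\eps_j}{|z-b_j|}\Big)
 \le\frac1\alpha\sum\frac{m_j\eps_j^\alpha}{|z-b_j|^\alpha}.
\]
The mean of $|z-b|^{-\alpha}$ over any circle of radius $r$ is at most
$r^{-\alpha}/(1-\alpha)$ \cite[Lemma 3.3]{CF}, and $\sum m_j\eps_j^\alpha<\infty$.
\end{proof}

The next lemma uses limit measures in the sense of Azarin \cite{Az}.

\begin{lemma}\label{L:scale}
Let $V$ be regularly varying of index $\sigma>0$, $\sigma\ne1$, let $T=O(V)$, and
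let $r_n\to\infty$. A subsequence of the measures $\mu_n(A)=\mu(r_nA)/V(r_n)$
converges vaguely to a measure $\mu_*$. Along it,
\[
 \frac{T(r_nt)}{V(r_n)}\to N_*(t):=\int\log^+\frac t{|w|}\,d\mu_*\qquad(t>0).
\]
If $\mu_*(|w|=t)=0$, then also, with $c$ as in Theorem \ref{T:finite},
\[
 \frac{r_n(D(r_nt)-c)}{V(r_n)}\to L(t):=
 \begin{cases}
 \int_{|w|<t}\Re(\eta/w)\,d\mu_*,&\sigma>1,\\
 -\int_{|w|>t}\Re(\eta/w)\,d\mu_*,&\sigma<1.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Fix $0<\eps<\min(\sigma,|\sigma-1|)$. By \eqref{E:Nrho} and Potter's bound,
\[
 \mu_n(|w|\le t)\le M\max(t^{\sigma-\eps},t^{\sigma+\eps})\qquad(t\ge1/r_n).
\]
This gives the subsequence, and the same bound for $\mu_*$. It also shows that
the following integrals against $\mu_n$ tend to $0$ as $x\to0$, uniformly in $n$:
that of $\log(1/|w|)$ over $\rho/r_n<|w|<x$; that of $1/|w|$ over the same set if
$\sigma>1$; and that of $1/|w|$ over $|w|>1/x$ if $\sigma<1$.

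The part of $\mu$ in $|w|\le\rho$ contributes $O(\log r_n)=o(V(r_n))$ to $T(r_nt)$,
so the first limit follows. The functions $r_nJ_{r_nt}(r_nw)$ and
$r_n\tilde J_{r_nt}(r_nw)$ are bounded by $2h/|w|$ for $|w|>\rho/r_n$. Away from $0$
and the circle $|w|=t$ they converge locally uniformly to
$\Re(\eta/w)\mathbf 1_{|w|<t}$ and $-\Re(\eta/w)\mathbf 1_{|w|>t}$, respectively. Lemma
\ref{L:kernel} now gives the second limit, since $V(r)/r\to\infty$ when $\sigma>1$.
\end{proof}

\begin{lemma}\label{L:circle}
Let $s>0$ and $0\le\delta\le1$. Let $P$ and $m$ be finite positive measures on
$\TT=\mathbb R/2\pi\mathbb Z$ such that
\[
 P''+s^2P\le m,\qquad m(\TT)=s^2,\qquad P(\TT)\ge\delta .
\]
If $s\ne1$, then $|\int\cos\theta\,dm|\le|s-1|K(s,\delta)$. If $s=\delta=1$, then
$|\int\cos\theta\,dP|\le\pi/4$.
\end{lemma}

\begin{proof}
A rotation by $\pi$ shows that upper bounds for the integrals suffice. Since
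$P''$ is a signed measure, $P$ has a continuous density. We may therefore test
with functions $k$ that are $C^1$ and piecewise $C^2$. Suppose that
\begin{equation}\label{E:k}
 0\le k\le A-\cos\theta,\qquad k''+s^2k\ge s^2B\ge0.
\end{equation}
Then $\int(A-\cos\theta)\,dm\ge\int k\,dm\ge\int(k''+s^2k)\,dP\ge s^2B\delta$, that is,
\begin{equation}\label{E:dual}
 \int\cos\theta\,dm\le s^2(A-B\delta).
\end{equation}
The assertion is trivial if $s\le1/2$ or $\delta=0$. In the other cases we define
an even $C^1$ function $k$ by its values on $[0,\pi]$. We use that $x\cot x$
decreases on $(0,\pi)$. Consequently $\sin x/\sin sx$ increases on $(0,\pi/s)$ if
$s>1$, and decreases on $(0,\pi)$ if $s<1$.

\emph{Case 1: $s>1$.} Let $\beta=s^{-1}\arccos(1-\delta)$,
$B=\sin\beta/(s\sin s\beta)$ and $A=\cos\beta+B\delta$. Put
\[
 k=B(1-\cos s\theta)\ \text{ on }[0,\beta],\qquad k=A-\cos\theta\ \text{ on }[\beta,\pi].
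\]
On $[0,\beta]$ we have $k''+s^2k=s^2B$ and
\[
 (A-\cos\theta-k)'=\sin s\theta\Big(\frac{\sin\theta}{\sin s\theta}-\frac{\sin\beta}{\sin s\beta}\Big)\le0,
\]
so that $k\le A-\cos\theta$. On $[\beta,\pi]$,
\[
 k''+s^2k-s^2B\ge s^2(A-B)-(s^2-1)\cos\beta=\sin\beta\,(\cot\beta-s\cot s\beta)\ge0.
\]
Thus \eqref{E:k} holds, and \eqref{E:dual} gives the bound $s^2\cos\beta$.

\emph{Case 2: $1/2<s<1$.} Let $\gamma=\pi-\pi/(2s)\in(0,\pi/2)$, $A=1$ and
$B=1-\cos\gamma$. Put
\[
 k=1-\cos\theta\ \text{ on }[0,\gamma],\qquad
 k=B+s^{-1}\sin\gamma\,\sin s(\theta-\gamma)\ \text{ on }[\gamma,\pi].
\]
On $[0,\gamma]$ we have $k''+s^2k=s^2+(1-s^2)\cos\theta\ge s^2B$. On $[\gamma,\pi]$ we
have $k''+s^2k=s^2B$ and, with $x=\pi-\theta\le\pi/(2s)$,
\[
 (1-\cos\theta-k)'=\sin x-\sin\frac{\pi}{2s}\,\sin sx\ge0.
\]
Again \eqref{E:k} holds, and \eqref{E:dual} is the required bound.

\emph{Case 3: $s=\delta=1$.} Comparison of total masses gives $P''+P=m$ and
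$P(\TT)=1$. Put $k=\pi/4-(\theta\sin\theta+\cos\theta)/2$ on $[0,\pi/2]$, and $k=0$
on $[\pi/2,\pi]$. On the first interval $k'=-\frac12\theta\cos\theta$, so $k\ge0$.
Also $k''+k\le\pi/4-\cos\theta$, with equality on the first interval. Hence
$0\le\int k\,dm\le\pi/4-\int\cos\theta\,dP$.
\end{proof}

\begin{lemma}\label{L:wave}
Suppose that $T(r,f_{\eta_j})=O(T(r))$ for three points $\eta_j$ surrounding the
origin. Then every sequence $r_n\to\infty$ has a subsequence along which
\begin{equation}\label{E:U}
 \frac{T(r_n+x,f_\eta)}{T(r_n)}\to U(x,\eta)
 =c_0+\int_{\TT\times\mathbb R}\big(x+\Re(\eta\bar\zeta)-y\big)_+\,d\nu(\zeta,y)
\end{equation}
for all $x\in\mathbb R$ and $\eta\in\mathbb C$. Here $c_0\ge0$, $\nu$ is a positive
measure, and $U$ is finite.
\end{lemma}

\begin{proof}
There is $\kappa>0$ such that $\min_j|w-\eta_j|\le|w|-\kappa$ for large $|w|$. For such $w$,
\[
 \log^+\frac{r+\kappa}{|w|}\le\log^+\frac r{|w|-\kappa}\le\sum_j\log^+\frac r{|w-\eta_j|}.
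\]
By \eqref{E:Cartan}, $T(r+\kappa)\le\sum_jT(r,f_{\eta_j})+O(\log r)=O(T(r))$. Hence
$T(r+Y)=O(T(r))$ for each fixed $Y$, and
\[
 \mu(|w|\le r+Y)\le T(r+Y+1)\Big/\log\frac{r+Y+1}{r+Y}=O(rT(r)).
\]
Let $\nu_n$ be the image of $\mu/(r_nT(r_n))$ under
$w\mapsto(\zeta,y)=(w/|w|,\,|w|-r_n)$. A subsequence converges vaguely to a measure
$\nu$ with $\nu(y\le Y)<\infty$ for all $Y$. Since $r\log(r/t)\ge r-t$, we also have
$\int(-y)_+d\nu\le1$.

Fix $x,\eta$, and take $Y>|x|+h$ with $\nu(y=-Y)=0$. Up to $O(1)$, the difference
$T(r_n+x,f_\eta)-T(r_n)$ equals
\[
 \int_{|w|>\rho}\Big(\log^+\frac{r_n+x}{|w-\eta|}-\log^+\frac{r_n}{|w|}\Big)d\mu .
\]
The integrand vanishes for $y\ge Y$. For $|y|\le Y$, its product with $r_n$ tends
uniformly to $(x+\Re(\eta\bar\zeta)-y)_+-(-y)_+$. For $\rho<|w|<r_n-Y$ and large $n$,
its modulus is at most $2(|x|+h)/|w|$, while $|w|\log(r_n/|w|)\ge Y/2$ by concavity.
By \eqref{E:Nrho}, this last range contributes at most $4(|x|+h)T(r_n)/Y$. We
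divide by $T(r_n)$, let $n\to\infty$, and then let $Y\to\infty$. This gives
\eqref{E:U} with $c_0=1-\int(-y)_+d\nu$.
\end{proof}

\section{Proof of Theorem \ref{T:finite}}

\begin{proof}
Fix $\eps>0$. Choose $\rho$ so that $T(t)\le(\tau+\eps)V(t)$ and
$t/(t-h)\le1+\eps$ for $t\ge\rho$. Put
\[
 I(r)=\int_{\rho<|w|\le r}\frac{d\mu}{|w|},\qquad \tilde I(r)=\int_{|w|>r}\frac{d\mu}{|w|}.
\]
In the divergence case $V^*\to\infty$, and Lemma \ref{L:kernel} gives
$|D(r)|\le(1+\eps)hI(r+h)+O(1)$. In the convergence case it gives the existence
of $c$, and $|D(r)-c|\le(1+\eps)h\tilde I(r-h)$ for large $r$. Since
$V^*(r\pm h)\sim V^*(r)$, it suffices to bound $I(r)$, respectively $\tilde I(r)$, by
$(\tau+\eps)(C(\sigma)+o(1))V^*(r)$.

\emph{Case 1: $\sigma>1$.} Define
\[
 \psi(y)=e^{-y}\quad(y\le-p),\qquad\psi(y)=(1-y/q)_+\quad(y\ge-p).
\]
By the first equation of \eqref{E:pq}, $\psi$ coincides on $[-p,0]$ with the chord
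of $e^{-y}$. Hence $\psi$ is convex and $\psi(y)\ge e^{-y}\mathbf 1_{y\le0}$. The
positive measure $\xi=\psi''$ is carried by $(-\infty,-p]\cup\{q\}$, has density
$e^{-x}$ for $x<-p$, and satisfies $\psi(y)=\int(x-y)_+d\xi(x)$. Therefore
\begin{align*}
 rI(r)&\le\int_{|w|>\rho}\psi\Big(\log\frac{|w|}r\Big)d\mu=\int N_\rho(re^x)\,d\xi(x)\\
 &\le(\tau+\eps+o(1))\,V(r)\int e^{\sigma x}d\xi(x).
\end{align*}
The last step uses $N_\rho=0$ on $(0,\rho]$, Potter's bound and dominated convergence.

To evaluate the last integral, let $E(x)=e^{\sigma x}$ outside $(-p,q)$. On $[-p,0]$
and on $[0,q]$, let $E$ be the tangent to $e^{\sigma x}$ at $-p$ and at $q$,
respectively. These tangents meet at $x=0$, by the second equation of
\eqref{E:pq}. The measure $E''$ has density $\sigma^2e^{\sigma y}$ outside $(-p,q)$,
an atom $\sigma(e^{\sigma q}-e^{-\sigma p})$ at $0$, and no other mass. Since
$E(x)=\int(x-y)_+dE''(y)$, Fubini's theorem yields
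\[
 \int e^{\sigma x}d\xi=\int E\,d\xi=\int\psi\,dE''
 =\int_{-\infty}^{-p}\sigma^2e^{(\sigma-1)y}dy+\sigma(e^{\sigma q}-e^{-\sigma p})=C(\sigma).
\]

\emph{Case 2: $\sigma=1$.} In the divergence case, two integrations by parts and
\eqref{E:Nrho} give
\[
 I(r)=\int_\rho^r\frac{N_\rho(t)}{t^2}\,dt+O\Big(\frac{V(r)}r\Big)\le(\tau+\eps+o(1))V^*(r).
\]
In the convergence case, \eqref{E:tail} with $r$ in place of $\rho$ gives
$\tilde I(r)\le(\tau+\eps)V^*(r)$.

\emph{Case 3: $\sigma<1$.} By \eqref{E:tail},
$r\tilde I(r)=\int_0^\infty N_r(re^x)e^{-x}dx$. The function $N_r(re^x)$ is convex in $x$
and vanishes at $0$. So, for any $q>0$, it is at most $(x/q)N_r(re^q)$ on $[0,q]$.
By \eqref{E:Nrho} and Potter's bound,
\[
 \limsup_{r\to\infty}\frac{r\tilde I(r)}{V(r)}\le(\tau+\eps)
 \Big(\frac{e^{\sigma q}}q\int_0^qxe^{-x}dx+\frac{e^{-(1-\sigma)q}}{1-\sigma}\Big).
\]
For $\sigma>0$, the bracket equals $C(\sigma)$ when $q=1/\sigma$. For $\sigma=0$, it
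tends to $0$ as $q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T:infinite}}

\begin{proof}
Put $\ell=V/V'$. Since $\ell'\to0$, we have $\ell(r)=o(r)$ and, locally uniformly in $x$,
\begin{equation}\label{E:ell}
 \ell(r+x\ell(r))\sim\ell(r),\qquad V(r+x\ell(r))\sim e^xV(r).
\end{equation}
Moreover $V$ is eventually convex, and $V(t)/t^A$ is eventually increasing for
every $A$. Write $d=d(r)=o(r)$ and $R=r+d$. We claim that, uniformly for
$t=|w|\ge r/2$,
\begin{equation}\label{E:claim}
 |J_r(w)|\le(1+o(1))\frac hd\log^+\frac Rt .
\end{equation}
For $r/2\le t\le r$, concavity gives $t\log(R/t)\ge(1+o(1))d$, and
\eqref{E:claim} follows from $|J_r(w)|\le h/(t-h)$. For $r\le t\le r+h$ we have,
since $h\le d$,
\[
 0\le J_r(w)\le\frac{r+h-t}{r-h}\le\frac hd\,\frac{R-t}{r-h}\le\frac hd\,\frac R{r-h}\log\frac Rt .
\]
For larger $t$ the kernel vanishes. This proves the claim.

Since $\int_t^{2t}\log(x/t)x^{-2}dx$ is a positive constant times $1/t$, we also have
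\[
 \int_{\rho<|w|<r/2}|J_r|\,d\mu=O\Big(\int_\rho^r\frac{N_\rho(x)}{x^2}\,dx\Big)
 =O\Big(\frac{V(r)}r\Big)=o(V^*(r)).
\]
Lemma \ref{L:kernel} and \eqref{E:Nrho} now give
$|D(r)|\le(1+o(1))(h/d)T(R)+o(V^*(r))$, which proves \eqref{E:infinite}.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}

\begin{proof}
After a rotation, $\eta=h>0$. We choose poles in $(2h+1,\infty)$ and take $f$ from
Lemma \ref{L:poles}. The proximity functions of $f$ and $f_\eta$ are both $o(1)$ and
$o(V^*)$. We may therefore replace $T$ by $N$, and $\mu$ by the counting measure of
the poles. At each pole $b$ we have $\tilde J_r(b)\le0\le J_r(b)$, and
\begin{equation}\label{E:lower}
 J_r(b)\ge h/b\quad(b\le r),\qquad\tilde J_r(b)\le-h/b\quad(b\ge r+h).
\end{equation}

\emph{Finite order.} Start with a sequence whose counting function is asymptotic
to $\sigma V(t)$, so that $N(t)\sim V(t)$. If $\sigma=1$, partial summation shows that
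$\sum_{b\le r}1/b$ in the divergence case, or $\sum_{b\ge r}1/b$ in the convergence
case, is asymptotic to $V^*(r)$. Then \eqref{E:lower} gives equality in \eqref{E:finite}.

Let $\sigma\ne1$ and $r_k=e^{k^2}$. If $\sigma>1$, take $p,q$ from \eqref{E:pq} and put
$p_k=p$. If $\sigma<1$, put $q=1/\sigma$, $p_k=k$ and $p=\infty$. The second equation
of \eqref{E:pq} then still holds, both sides being $0$. For all large $k$, move
the points of $(e^{-p_k}r_k,e^qr_k)$ to $r_k$. These intervals are disjoint, and the
multiplicity at $r_k$ becomes
\begin{equation}\label{E:atom}
 \big(\sigma(e^{\sigma q}-e^{-\sigma p})+o(1)\big)V(r_k).
\end{equation}

The $k$th move does not increase $N(r_ke^x)$ for $x\le0$. For $0\le x\le q$, the
moved points originally contributed
\[
 V(r_k)\big\{e^{\sigma x}-e^{-\sigma p}(1+\sigma(x+p))+o(1)\big\}
\]
to $N(r_ke^x)$, where the middle term is $0$ if $p=\infty$. By \eqref{E:atom} and
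\eqref{E:pq}, the move changes $N(r_ke^x)$ by
\[
 V(r_k)\big\{e^{\sigma q}(1+\sigma(x-q))-e^{\sigma x}+o(1)\big\},
\]
uniformly on $[0,q]$. The main term is non-positive and vanishes at $x=q$. For
$x\ge q$ the change is constant, hence $o(V(r_k))$. Since
$V(r_{k+1})/V(r_k)\to\infty$, the final sequence satisfies $N(t)\le(1+o(1))V(t)$,
with asymptotic equality at $t=e^qr_k$. Thus $\tau=1$.

If $\sigma>1$, apply \eqref{E:lower} with $r=r_k$ to the poles in $[r_k/A,r_k]$. This gives
\[
 \liminf_{k\to\infty}\frac{D(r_k)}{hV^*(r_k)}\ge
 \sigma(e^{\sigma q}-e^{-\sigma p})+\int_{1/A}^{e^{-p}}\sigma^2t^{\sigma-2}dt .
\]
If $\sigma<1$, apply it with $r=r_k-h$ to the poles in $[r_k,Ar_k]$. This gives
\[
 \liminf_{k\to\infty}\frac{c-D(r_k-h)}{hV^*(r_k)}\ge e\sigma+\int_{e^{1/\sigma}}^A\sigma^2t^{\sigma-2}dt .
\]
In both cases the right side tends to $C(\sigma)$ as $A\to\infty$.

\emph{Infinite order.} For a sequence $r_k\to\infty$ put $R_k=r_k+d(r_k)$. Let
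$\ell_k=\ell(r_k)$ if $\ell(r_k)\ge h$, and $\ell_k=\min(h,\ell(R_k))$ otherwise. Since
$\ell'\to0$, we have $\ell_k\sim\ell(R_k)$. Place a pole of multiplicity
$m_k=\lfloor R_kV(R_k)/\ell_k\rfloor$ at $b_k=R_k-\ell_k\ge r_k$. Choose the $r_k$
inductively so that $r_k>R_{k-1}$ and $\sum_{j<k}m_j\log t\le V(t)/k$ for $t\ge r_k$.
Uniformly for $t\ge b_k$,
\[
 m_k\log\frac t{b_k}\le(1+o(1))V(R_k)\Big(1+\frac{t-R_k}{\ell_k}\Big)\le(1+o(1))V(t).
\]
The second inequality holds because $V$ lies above its tangent at $R_k$, and
because $V(b_k)\sim V(R_k)/e$ by \eqref{E:ell}. There is asymptotic equality at
$t=R_k$, so $\tau=1$. Finally $r_k-b_k+h=h\ell_k/d(r_k)$, and hence
\[
 N(r_k,f_\eta)-N(r_k,f)\ge m_k\log\frac{r_k}{b_k-h}
 \ge\frac{m_kh\ell_k}{r_kd(r_k)}\sim V^*(r_k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:def}}

\begin{proof}
We may take $\eta=h>0$. Suppose that $b>0$ and $r|D(r)-c|\ge bhT(r)$ for all large
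$r$. We must show that $b\le K(\sigma,\delta)$. By continuity, $D(r)-c$ eventually
has a fixed sign.

Choose $V$ of index $\sigma$ with $\tau=1$, and $r_n\to\infty$ with $T(r_n)\sim V(r_n)$.
Lemma \ref{L:scale} gives $\mu_*$ with
\begin{equation}\label{E:hyp}
 N_*(t)\le t^\sigma,\qquad N_*(1)=1,\qquad \pm tL(t)\ge bhN_*(t)\ \text{ a.e.},
\end{equation}
where the sign is fixed. Put $v=u-\log|g_1-ag_0|+\log(1+|a|)$, or $v=u-\log|g_0|$ if
$a=\infty$. Then $v\ge0$ and $\Delta v\le2\pi\mu$. The mean of $v$ over $|z|=r$ is
$T(r)-N(r,a)+O(1)$. Along a further subsequence, the measures
\begin{equation}\label{E:Qn}
 dQ_n=\frac{v(r_nz)}{V(r_n)}\,\frac{dt}t\,\frac{d\theta}{2\pi},\qquad z=te^{i\theta},
\end{equation}
converge vaguely on $\mathbb C\setminus\{0\}$ to a positive measure $Q$. The radial
projection of $Q$ lies between $\delta N_*(t)\,dt/t$ and $N_*(t)\,dt/t$.

Write $\DD=t\,d/dt$. Let $k\ge0$ be smooth on $\TT$, and let $W\ge0$ be smooth with
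compact support in $(0,\infty)$. We test the rescaled inequality $\Delta v\le2\pi\mu$
with $W(t)k(\theta)$ and let $n\to\infty$. This gives
\begin{equation}\label{E:test}
 \int(k\,\DD^2W+k''W)\,dQ\le\int kW\,d\mu_* .
\end{equation}
For small $\eps>0$ we now take
\begin{equation}\label{E:W}
 W(t)=\frac{\kappa_\eps\,t^{-\sigma}}{\cosh(\eps\log t)},\qquad\text{with $\kappa_\eps$ such that}\quad
 \int_0^\infty N_*W\,\frac{dt}t=1.
\end{equation}
This normalization is possible by \eqref{E:hyp}. Uniformly in $t$,
\begin{equation}\label{E:DW}
 \DD W=(-\sigma+O(\eps))W,\qquad\DD^2W=(\sigma^2+O(\eps))W.
\end{equation}
Since $W(x)=\int\log^+(t/x)\,\DD^2W(t)\,dt/t$, we have
$\int W\,d\mu_*=\sigma^2+O(\eps)$. Also $\delta\le\int W\,dQ\le1$. Hence
\eqref{E:test} holds for this $W$: multiply $W$ by $\chi(j^{-1}\log t)$, where $\chi$
is a smooth cutoff equal to $1$ near $0$, and let $j\to\infty$.

Let $P_\eps$ and $m_\eps$ be the angular projections of $WQ$ and $W\mu_*$. Along a
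sequence $\eps\to0$ they converge weakly to measures $P$ and $m$. By \eqref{E:test}
and \eqref{E:DW}, these satisfy the hypotheses of Lemma \ref{L:circle} with $s=\sigma$.

By \eqref{E:DW}, the quantity $\int_x^\infty W\,dt$ if $\sigma>1$, or $-\int_0^xW\,dt$ if
$\sigma<1$, equals $((\sigma-1)^{-1}+O(\eps))\,xW(x)$. So \eqref{E:hyp} and Fubini's theorem give
\[
 bh\le\Big|\int_0^\infty L(t)W(t)\,dt\Big|
 =\frac h{|\sigma-1|}\Big|\int\cos\theta\,dm_\eps\Big|+O(\eps).
\]
We let $\eps\to0$ and apply Lemma \ref{L:circle} to obtain $b\le K(\sigma,\delta)$.

We turn to the case of equality. Suppose that, as $r\to\infty$, the measures
$r^{-\sigma}\mu(r\,\cdot)$ converge to a positive multiple of
$d(t^\sigma)\,d\omega(\theta)$, where $\omega$ is a probability measure. By Lemma
\ref{L:scale}, $T(r)/r^\sigma$ then has a positive limit, and
\begin{equation}\label{E:regular}
 \frac{r(D(r)-c)}{T(r)}\to\frac{h\sigma^2}{\sigma-1}\int\cos\theta\,d\omega .
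\end{equation}
For $\delta=0$ we use Lemma \ref{L:poles}, with the poles on one ray and
$n(r,f)\sim r^\sigma$. From now on let $\delta>0$.

We use a variant of Mittag-Leffler's construction. For $\sigma>1/2$ and
$0<\beta\le\pi/(2\sigma)$, choose $\beta<\beta'<\beta''<\min(\pi,\pi/\sigma)$, and put
\[
 \Phi(z)=\frac{\exp(z^\sigma\sin\sigma\beta)}{\cos(z^\sigma\cos\sigma\beta)}\qquad(|\arg z|\le\beta'').
\]
Then $r^{-\sigma}\log|\Phi(rz)|\to t^\sigma\sin\sigma(\beta-|\theta|)$ in $L^1_{\rm loc}$, and
$\Phi$ decays like $\exp(-\text{const}\,t^\sigma)$ for $\beta'\le|\theta|\le\beta''$. Let $\chi$ be
smooth with bounded gradient, $0\le\chi\le1$, equal to $1$ on
$\{t\ge1,|\theta|\le\beta'\}$ and supported in $\{t\ge1/2,|\theta|\le\beta''\}$. The
function $\Phi\,\bar\partial\chi$ is bounded and integrable. Hence
\[
 G_\beta=\chi\Phi-\frac1{\pi z}*(\Phi\,\bar\partial\chi)=\chi\Phi+O(1)
\]
is meromorphic in the plane. Its poles are positive, with counting function
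$(\pi^{-1}\cos\sigma\beta+o(1))r^\sigma$, and it is entire if $\beta=\pi/(2\sigma)$.

The functions $r^{-\sigma}\log^+|G_\beta(rz)|$ tend in $L^1_{\rm loc}$ to
$t^\sigma\sin\sigma(\beta-|\theta|)\mathbf 1_{|\theta|\le\beta}$. Up to radius $t$, the Riesz
charge of this limit is $t^\sigma/(2\pi)$ on each ray $\theta=\pm\beta$, and
$-\pi^{-1}t^\sigma\cos\sigma\beta$ on the positive axis. The poles cancel the last
part. Thus $\omega$ has mass $1/2$ at each of $\pm\beta$, and
$\delta(\infty,G_\beta)=1-\cos\sigma\beta$. For $\sigma>1$, the choice
$\beta=\sigma^{-1}\arccos(1-\delta)$ gives equality, by \eqref{E:regular}.

For $1/2<\sigma<1$, let $G=G_{\pi/(2\sigma)}$. For $\sigma\le1/2$, let
$G(z)=\prod_{j\geq1}(1+zj^{-1/\sigma})$. In the latter case
$r^{-\sigma}\log|G(rz)|\to\pi t^\sigma\cos\sigma\theta/\sin\pi\sigma\ge0$, so $\omega$ is the
point mass at $\pi$. If $\delta<1$, add to $G$ a function from Lemma \ref{L:poles} with
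negative poles and $n(r)\sim\kappa r^\sigma$. This changes $\log^+|G|$ by $O(1)$ in the
mean over large circles. Choose $\kappa$ so that the poles make up the proportion
$1-\delta$ of the limit measure. The sum then has $\delta(\infty)=\delta$, and
\eqref{E:regular} again gives equality.
\end{proof}

\section{Proof of Theorem \ref{T:entire}}

\begin{proof}
Let $\eta=h>0$, and suppose as in \S7 that $\pm rD(r)\ge bhT(r)$ for large $r$, with
$b>0$ and a fixed sign. There are P\'olya peaks of order $\lambda$ (see \cite{DS}),
that is, radii $r_n\to\infty$ with $\limsup T(r_nt)/T(r_n)\le t^\lambda$ for all $t>0$.
These quotients are convex in $\log t$. Along a subsequence they therefore converge
locally uniformly to a function $N_*(t)\le t^\lambda$ with $N_*(1)=1$.

Define $Q_n$ by \eqref{E:Qn}, with $v=\log^+|f|$ and with $T(r_n)$ in place of $V(r_n)$.
We may assume that $Q_n\to Q$ vaguely, and then $Q$ has radial projection
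$N_*(t)\,dt/t$. Since $v$ is subharmonic, the left side of \eqref{E:test} is
non-negative.

Let $W\ge0$ be smooth with compact support, and put $\Psi(z)=W(|z|)/|z|$. Since
$T(r,f_\eta)$ is the mean of $v$ over $|z-h|=r$, a change of variable gives
\begin{align*}
 \frac{r_n}{T(r_n)}\int D(r_nt)W(t)\,dt
 &=\int r_n\big(\Psi(z-h/r_n)-\Psi(z)\big)|z|^2\,dQ_n\\
 &\to h\int(W-\DD W)\cos\theta\,dQ .
\end{align*}
Hence $\pm\int(W-\DD W)\cos\theta\,dQ\ge b\int N_*W\,dt/t$. We extend both
inequalities to the weight \eqref{E:W}, with $\lambda$ in place of $\sigma$, and let
$\eps\to0$ as before. We obtain a probability measure $P$ on $\TT$ with
\[
 m:=P''+\lambda^2P\ge0,\qquad b\le(1+\lambda)\Big|\int\cos\theta\,dP\Big| .
\]
If $\lambda=0$, then $P$ is uniform, which contradicts $b>0$. If $\lambda=1$, Lemma
\ref{L:circle} gives $b\le\pi/2$. Otherwise
$\int\cos\theta\,dm=(\lambda^2-1)\int\cos\theta\,dP$, and the same lemma gives
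$b\le K(\lambda,1)$.

Equality is automatic for $\lambda=0$. For $\lambda=1$ it holds for $e^z$, where
$T(r)=r/\pi$ and $D(r)\to h/2$. For the other values of $\lambda$ we use the examples
of \S7 with $\delta=1$. They are entire, and for $\lambda<1$ they have $c=0$ by
\eqref{E:CFm}.
\end{proof}

\section{Proofs of Theorems \ref{T:iff} and \ref{T:limit}}

\begin{proof}[Proof of Theorem \ref{T:iff}]
Clearly (a) implies (b), and (c) implies (a) by \eqref{E:GO}. Assume (b), and apply
Lemma \ref{L:wave} to any sequence $r_n\to\infty$. Then $U(x,\eta_j)\le U(x,0)$ for
all $x$. Choose $\alpha_j>0$ with $\sum\alpha_j=1$ and $\sum\alpha_j\eta_j=0$. We obtain
\[
 \int\Big\{\sum_j\alpha_j\big(x-y+\Re(\eta_j\bar\zeta)\big)_+-(x-y)_+\Big\}\,d\nu\le0 .
\]
The integrand is continuous, and it is non-negative by convexity. It is positive
on $\TT\times\{x\}$, because the $\eta_j$ surround the origin. Thus $\nu$ vanishes near
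$\TT\times\{x\}$ for every $x$. Hence $\nu=0$ and $U\equiv U(0,0)=1$. In particular,
$T(r_n+1)/T(r_n)\to1$ along the subsequence. Since the original sequence was
arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
Lemma \ref{L:wave} applies. Each limit in \eqref{E:U} satisfies
$U(x,\eta)=\phi(x)F(\eta)$, where $\phi=U(\cdot,0)$ is non-negative, non-decreasing
and convex, with $\phi(0)=1$. Also $F=U(0,\cdot)$ is continuous. By \eqref{E:U}, $U$
is a superposition of plane waves, so $U_{xx}=\Delta_\eta U$ in the sense of
distributions. Fix a test function $\chi$ with $\int F\chi=1$. Then
$\phi''=\kappa\phi$, where $\kappa=\int F\Delta\chi$ does not depend on the sequence
$r_n$. The properties of $\phi$ force $\kappa=\Lambda^2$ and $\phi(x)=e^{\Lambda x}$ for
some $\Lambda\ge0$. Hence $T(r+1)/T(r)\to e^\Lambda$, and $r^{-1}\log T(r)\to\Lambda$.

The projection of $\nu$ on the $y$-axis is $\phi''$. If $\Lambda=0$, then $\nu=0$ and
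$F\equiv1$. If $\Lambda>0$, then $c_0=\phi(-\infty)=0$, and we may write
$d\nu=\Lambda^2e^{\Lambda y}\,d\omega_y(\zeta)\,dy$ with probability measures $\omega_y$. For every $x$,
\[
 F(\eta)=e^{-\Lambda x}U(x,\eta)
 =\iint\Lambda^2e^{\Lambda y}\big(\Re(\eta\bar\zeta)-y\big)_+\,d\omega_{x+y}(\zeta)\,dy .
\]
Average this over $0\le x\le X$. Along some sequence $X\to\infty$, the measures
$X^{-1}\int_0^X\omega_{x+y}\,dx$ converge weakly to a probability measure $\omega$
independent of $y$. Dominated convergence and the identity
$\int\Lambda^2e^{\Lambda y}(s-y)_+dy=e^{\Lambda s}$ give \eqref{E:F}.

For the converse, $f(z)=z$ serves when $\Lambda=0$. For $\Lambda>0$, choose points
$\zeta_k\in\TT$ whose empirical distributions converge to $\omega$. Apply Lemma
\ref{L:poles} to the simple poles $b_k=\Lambda^{-1}\zeta_k\log k$, $k\ge2$. As
$r\to\infty$, the measures with mass $e^{-\Lambda r}$ at each point $(\zeta_k,|b_k|-r)$
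converge vaguely to $\Lambda e^{\Lambda y}d\omega\,dy$. Since $n(t,f)\le e^{\Lambda t}$, the
poles with $|b_k|<r-Y$ contribute $O(Ye^{-\Lambda Y})+o(1)$ to
$re^{-\Lambda r}N(r,f_\eta)$ for $Y\ge1$. Therefore
\[
 re^{-\Lambda r}T(r,f_\eta)\to\iint\big(\Re(\eta\bar\zeta)-y\big)_+\Lambda e^{\Lambda y}\,dy\,d\omega
 =\frac1\Lambda\int e^{\Lambda\Re(\eta\bar\zeta)}d\omega .
\]
Division by the same relation for $\eta=0$ finishes the proof.
\end{proof}

\section{An application to difference equations}

Degree restrictions of the kind found in \cite{AHH} and \cite[\S9]{CF} assume a
solution of slow growth. For shifts surrounding the origin, slow growth can
instead be deduced.

\begin{corollary}
Let $\eta_1,\eta_2,\eta_3$ surround the origin. Let $R_j(z,w)$ and $S_j(z,w)$ be
rational functions with $1\le\deg_wR_j\le\deg_wS_j$. Suppose that the system
\[
 S_j\big(z,f(z+\eta_j)\big)=R_j\big(z,f(z)\big),\qquad j=1,2,3,
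\]
has a transcendental meromorphic solution $f$. Then $\deg_wR_j=\deg_wS_j$ for each
$j$, and $f$ satisfies \eqref{E:Val}. In particular, $\log T(r,f)=o(r)$.
\end{corollary}

\begin{proof}
For rational $R$, the Valiron--Mohon'ko theorem gives
$T(r,R(z,f))=(\deg_wR)\,T(r,f)+O(\log r)$. Hence
$T(r,f_{\eta_j})/T(r,f)\to\deg_wR_j/\deg_wS_j\le1$. Now apply Theorem \ref{T:iff}.
\end{proof}

\section{Discussion}

Theorems \ref{T:finite}--\ref{T:sharp} determine the largest possible remainder in
\eqref{E:CF} under a given regular majorant. Theorem \ref{T:iff} identifies exactly
when \eqref{E:asy} holds for all shifts. Finite order is neither necessary nor
sufficient for this, in agreement with the observations in \cite{KTZZ,ZK}. Indeed,
Lemma \ref{L:poles} with poles at $(\log k)^2$ gives a function of infinite order
satisfying \eqref{E:Val}. Poles of multiplicity $r_k^2$ at sufficiently sparse
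integers $r_k$ give a function of order two that violates it.

Two refinements are not settled here. First, the extremal functions of Theorem
\ref{T:sharp} have many poles. For entire functions we have found the best constant
for the lower limit, but not for the upper limit in \eqref{E:finite}. Second, the
radii supplied by Theorems \ref{T:def} and \ref{T:entire} may depend on $\eta$, and we
do not know whether one sequence serves all directions with the same constants.

\end{document}
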